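\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fv}{\mathfrak v}
\newcommand{\sG}{\mathsf G}
\newcommand{\sH}{\mathsf H}
\newcommand{\sL}{\mathsf L}
\newcommand{\sM}{\mathsf M}
\newcommand{\sN}{\mathsf N}
\newcommand{\sP}{\mathsf P}
\newcommand{\cN}{\mathcal N}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\enca}{\mathrm{enca}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Locally Nash Monoids]{Classification of Connected Locally Nash Monoids}
\author{Claude}
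\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify connected locally Nash monoids, commutative or not. The simply connected ones form a category equivalent to that of smooth connected real algebraic monoids up to isogeny. The commutative ones are described by explicit data, which reduce for groups to those of Bao-Chen-Hu. We also give criteria for a monoid to be Nash or affine. Finally, we reduce commutative semigroups to monoids under a necessary and sufficient condition, and show that this reduction fails without commutativity.
\end{abstract}

\maketitle

\section{Introduction}

A locally Nash semigroup is a locally Nash manifold with an associative locally Nash multiplication. It is a locally Nash monoid if it has an identity element. Manifolds are Hausdorff, second countable and without boundary, and homomorphisms of monoids preserve the identity. We say that a locally Nash monoid is Nash if it is isomorphic to a Nash manifold with a Nash multiplication, and affine if this Nash manifold can be taken to be a Nash submanifold of some $\R^n$. See \cite{Sh} and \cite{Sun} for these notions. The basic examples are the identity components $\sM(\R)^0$ of smooth real algebraic monoids, such as the multiplicative monoids of finite-dimensional algebras.

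For groups, the relation with algebraic groups was found by Hrushovski and Pillay \cite{HP1}, \cite{HP2}. Connected commutative locally Nash groups were studied in dimension one by Madden and Stanton \cite{MS} and in dimension two by Baro, de Vicente and Otero \cite{BVO1}, \cite{BVO2}. They were classified in every dimension by Bao, Chen and Hu \cite{BCH}. Our purpose is to remove from that classification both the existence of inverses and commutativity. The method of \cite{HP1} sees only a neighbourhood of the identity. The main task is therefore to algebraize the non-invertible elements, and to do so with a smooth variety.

An isogeny of smooth connected real algebraic monoids is a finite \'etale homomorphism. Let $\mathcal C$ be the category of these monoids, with the isogenies formally inverted. We write $\widetilde{\sM}$ for the universal covering of $\sM(\R)^0$. It is a locally Nash monoid.

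\begin{thm}\label{main1}
The functor $\sM\mapsto\widetilde{\sM}$ is an equivalence from $\mathcal C$ to the category of simply connected locally Nash monoids.
\end{thm}

We shall see that every connected locally Nash monoid $M$ has an idempotent $e$ such that $eMe$ is a group. Call a group $\Delta$ of central units of $M$ admissible if $\delta\mapsto\delta e$ is injective on $\Delta$ and has discrete image in $eMe$. This does not depend on $e$.

\begin{thm}\label{main2}
The functor $(\sM,\Delta)\mapsto\widetilde{\sM}/\Delta$ is an equivalence onto the category of connected locally Nash monoids. Here $\Delta\subseteq\widetilde{\sM}$ is admissible, and a morphism $(\sM,\Delta)\to(\sM',\Delta')$ is a morphism in $\mathcal C$ carrying $\Delta$ into $\Delta'$.
\end{thm}

In the commutative case the answer can be made explicit. For a real vector space $\g_0$, write $\g$ for its complexification and $\sigma$ for complex conjugation. A filtered polarizable rational space $(\g_0,\Lambda_r)$ in the sense of \cite{BCH} consists of finite-dimensional spaces $\Fil^v\g_0\subseteq\Fil^a\g_0\subseteq\g_0$ and a $\sigma$-stable $\Q$-subspace $\Lambda_r\subseteq\g$, subject to two conditions:
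\begin{itemize}
\item $(\Lambda_r\cap\Fil^a\g)\otimes_\Q\C\to\Fil^a\g/\Fil^v\g$ is bijective;
\item the image of $\Lambda_r$ in $\g/\Fil^a\g$ is the rational span of the period lattice of a real abelian variety with Lie algebra $\g_0/\Fil^a\g_0$.
\end{itemize}
Morphisms are real linear maps respecting $\Fil^v$, $\Fil^a$ and $\Lambda_r$. By \cite[Theorem 1.3]{BCH}, this category is equivalent to that of simply connected commutative locally Nash groups. For the universal covering of $\sG(\R)^0$, the filtration consists of the Lie algebras of the largest unipotent subgroup, the largest connected affine subgroup $\sG_\aff$, and $\sG$. The space $\Lambda_r$ is spanned by the kernel of $\exp:\g\to\sG(\C)$.

Put $\N=\{0,1,\dots\}$. We define a category $\mathcal E$ whose objects are the tuples $(\g_0,\Lambda_r,\Xi,\fv_0,d,\Gamma)$ where
\begin{itemize}
\item $(\g_0,\Lambda_r)$ is a filtered polarizable rational space;
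\item $\Xi$ is a $\sigma$-stable linearly independent subset of $\Fil^a\g$, and the lattice $\Lambda_\Xi:=2\pi\sqrt{-1}\,\Z\Xi$ lies in $\Lambda_r$;
\item $\fv_0$ is a subspace of $\Fil^v\g_0$;
\item $d=(d_\xi)_{\xi\in\Xi}$ is a family of functions $\C[\fv]\to\N\cup\{-\infty\}$;
\item $\Gamma$ is a subgroup of $\g$
\end{itemize}
such that, with $\h:=\C\Xi\oplus\fv$,
\begin{itemize}
\item[(a)] there are polynomial coordinates $y_1,\dots,y_s$ on $\fv$ and nonzero vectors $a_1,\dots,a_s\in\N^\Xi$ for which each $d_\xi$ is the weighted degree giving $y_j$ the weight $a_j(\xi)$;
\item[(b)] each $d_\xi$ is invariant under the translations of $\fv$, and $d_{\sigma\xi}(\sigma f)=d_\xi(f)$;
\item[(c)] $\Gamma\cap\h=\Lambda_\Xi\supseteq(1-\sigma)\Gamma$, and $\Gamma$ has discrete image in $\g/\h$.
\end{itemize}
A morphism to a second (primed) tuple is a morphism $\varphi$ of filtered polarizable rational spaces such that $\varphi(\fv_0)\subseteq\fv_0'$, $\varphi(\Gamma)\subseteq\Gamma'$ and
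\begin{equation}\label{mor}
\varphi(\xi)=\sum_{\xi'\in\Xi'}n_{\xi\xi'}\xi'\ \text{ with }n_{\xi\xi'}\in\N,\qquad
d_\xi(f\circ\varphi)\le\sum_{\xi'\in\Xi'}n_{\xi\xi'}d'_{\xi'}(f)
\end{equation}
for all $\xi\in\Xi$ and all nonzero $f\in\C[\fv']$.

\begin{thm}\label{main3}
Connected commutative locally Nash monoids form a category equivalent to $\mathcal E$. The groups correspond to the objects with $\Xi=\emptyset$.
\end{thm}

If $\Xi=\emptyset$, then $\fv_0=0$ and $\Gamma$ is any discrete subgroup of $\g_0$. This case is \cite[Theorem 1.4]{BCH}. The criteria of \cite{BCH} extend as well. For an object of $\mathcal E$ put $\Gamma_0=\Gamma\cap\g_0$. Following \cite{BCH}, let $\g_0^\enca$ be the Lie algebra of the largest subgroup $\sG_a^k\times\sG_m^l$ of an algebraic group belonging to $(\g_0,\Lambda_r)$.

\begin{prp}\label{criteria}
The monoid attached to an object of $\mathcal E$ is Nash if and only if $\Gamma_0$ spans $\g_0/\g_0^\enca$. It is affine if and only if $\Q\Gamma_0=\Lambda_r\cap\g_0$.
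\end{prp}

Without commutativity we still determine the affine monoids (Proposition \ref{affine}). For Nash structures we obtain in that generality only a reduction to a question on the group of units (Proposition \ref{nash}).

One may finally ask whether the identity element is needed.

\begin{thm}\label{main4}
Let $S$ be a connected commutative locally Nash semigroup. The following are equivalent.
\begin{enumerate}
\item The set $SS$ has an interior point.
\item There is a multiplicative locally Nash map $j$ from $S$ to a connected commutative locally Nash monoid which is \'etale at some point.
\end{enumerate}
In this case there is a canonical such $j$. It is an open embedding on a nonempty open subsemigroup, and on all of $S$ if some translation of $S$ is an open embedding.
\end{thm}

Example \ref{positive} shows that commutativity and the identity cannot both be dropped.

The decomposition in Section \ref{idem} is modelled on Brion's local structure theorem for algebraic monoids \cite{Br1}, which builds on \cite{Pu}. The induced monoids in Section \ref{simply} are modelled on those of Brion and Rittatore \cite{BR}. The use of a contraction to obtain polynomial coordinates goes back to Sternberg \cite{St}, and appears for actions of $(\R,\cdot)$ in \cite{GR}. Algebraic monoid structures on affine spaces are listed up to dimension three in \cite{ABZ}, \cite{SG} and \cite{AAZ}. Our description by translation invariant spaces of polynomials is in the spirit of \cite{HT}.

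Section \ref{idem} shows that the stabilizer of a suitable idempotent is algebraic. Theorem \ref{main1} is proved in Section \ref{simply}, and Theorems \ref{main2} and \ref{main3} in Section \ref{connected}. Section \ref{nashaffine} treats Nash structures and affineness, and Section \ref{semi} treats semigroups. The last section works out the commutative monoids of dimension at most two.

\section{Idempotents and their stabilizers}\label{idem}

Let $M$ be a connected locally Nash monoid, with left and right translations $L_x$ and $R_x$. By the inverse function theorem its unit group $G=M^\times$ is open and is a locally Nash group. Let $G^0$ be its identity component and $\g_0=T_1M$. Each $\xi\in\g_0$ gives analytic vector fields $\xi^L(m)=d(L_m)_1\xi$ and $\xi^R(m)=d(R_m)_1\xi$ on $M$.

A smooth retraction has locally constant rank near its image, and this image is a closed submanifold. This applies to $Me$, $eM$ and $eMe$ for any idempotent $e$.

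\begin{lem}\label{subm}
Let $N$ be a locally Nash monoid, possibly disconnected, and let $e$ be an idempotent in the closure of $N^\times$. Then $R_e:N\to Ne$ and $L_e:N\to eN$ are submersions at $1$.
\end{lem}

\begin{proof}
Since $R_e$ commutes with left translations, its rank is constant on $N^\times$. Near $e$ this rank is the dimension of $Ne$ at $e$. The case of $L_e$ is symmetric.
\end{proof}

\begin{lem}\label{minimal}
There is an idempotent $e\in\overline{G^0}$ such that $K=eMe$ is a group and $Me=G^0e$.
\end{lem}

\begin{proof}
We first show that if $M$ is not a group, then $\overline{G^0}$ contains an idempotent other than $1$. Take a smooth path $\gamma:[0,1]\to M$ with $\gamma(0)=1$, $\gamma([0,1))\subseteq G^0$ and $x=\gamma(1)\notin G$. The ranks of $d(L_{x^k})_1$ and $d(R_{x^k})_1$ do not increase with $k$. Replacing $\gamma$ by a pointwise power, we may assume that they are independent of $k$.

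Put $c(t)=x\gamma(t)$. The map $d(L_{c(t)})_1$ has the same rank as $d(L_x)_1$ for every $t\in[0,1]$, so its images form a smooth vector bundle along $c$. This bundle contains $c'(t)$ for $t<1$, hence also for $t=1$. Thus $c'(t)=\xi(t)^L(c(t))$ for a smooth map $\xi:[0,1]\to\g_0$. Solve $g'(t)=\xi(t)^L(g(t))$, $g(0)=1$, in the Lie group $G^0$. Then $c(t)$ and $xg(t)$ solve the same initial value problem. So $x^2=xa$ with $a\in G^0$, and symmetrically $x^2=bx$ with $b\in G^0$. The element
\[
f=b^{-1}x=b^{-1}x^2a^{-1}=xa^{-1}
\]
is a non-unit in $\overline{G^0}$, and $f^2=(b^{-1}x)(xa^{-1})=f$.

Now choose an idempotent $e\in\overline{G^0}$ for which the connected monoid $K=eMe$ has the least dimension. By Lemma \ref{subm}, $G^0e$ is open in $Me$. The set $K\cap G^0e$ is a submonoid of $K$, since $(ge)k=gk$ for $k\in K$. It contains a neighbourhood of $e$ in $K$. Therefore $(K^\times)^0\subseteq G^0e\subseteq\overline{G^0}$. If $K$ were not a group, the first step would give an idempotent $f\ne e$ in $K\cap\overline{G^0}$. Then $fMf=fKf$ would be a proper closed submanifold of $K$, contrary to the choice of $e$.

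So $K$ is a group contained in $G^0e$. For $y\in Me$, the closure of $G^0y$ contains $ey\in K$. Hence $G^0y$ meets the open orbit $G^0e$, and $y\in G^0e$.
\end{proof}

Fix such an $e$, and put
\[
P=\{p\in M\mid pe=e\},\qquad H=P^\times=P\cap G.
\]
The map $R_e$ is $G$-equivariant from $M$ onto the homogeneous space $Me$. Thus $P$ is a closed locally Nash submonoid, $G=G^0H$, and multiplication gives a diffeomorphism
\begin{equation}\label{induced}
G\times^HP\cong M.
\end{equation}
To study $P$ we use the following form of Sternberg's theorem \cite{St}.

\begin{lem}\label{contraction}
Let $T$ be a diffeomorphism of a manifold $X$ fixing a point $o$. Assume that $dT_o$ has spectral radius less than $1$ and that $T^kx\to o$ for all $x\in X$. Let $A\subseteq C^\infty(X)$ be the algebra of functions lying in a finite-dimensional $T^*$-stable subspace. Write $A=\bigoplus_wA_w$, where the eigenvalues of $T^*$ on $A_w$ have modulus $2^{-w}$. Then each $A_w$ embeds in the space of jets at $o$ of some finite order. Moreover, there is a diffeomorphism $x=(x_1,\dots,x_n):X\to\R^n$ with $A=\R[x_1,\dots,x_n]$.
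\end{lem}

\begin{proof}
On compact sets $T^k$ converges to $o$ exponentially fast, and its derivatives of a given order grow at most exponentially. So if $f$ is flat at $o$, then $T^{*k}f\to0$ in $C^\infty(X)$ faster than any exponential. For $c\in\C^\times$ it follows that $T^*-c$ is bijective on complex flat functions, with inverse $-\sum_{k\ge0}c^{-k-1}T^{*k}$.

If $j$ is large in terms of $|c|$, then $T^*-c$ is also bijective on formal power series of order greater than $j$. Indeed, the eigenvalues of $T^*$ on the graded pieces have modulus less than $|c|$. By Borel's lemma $T^*-c$ is bijective on functions with zero $j$-jet. Hence the generalized $c$-eigenspace in $C^\infty(X,\C)$ maps isomorphically onto the one in the space of $j$-jets.

We can therefore choose $x_i\in A_{w_i}$, with $w_i>0$, which are local coordinates at $o$. We have $A_wA_{w'}\subseteq A_{w+w'}$, and the monomials of degree at most $j$ form a basis of the $j$-jets. So the monomials of weight $w$ form a basis of $A_w$, and $A=\R[x]$. As $T^*$ is an automorphism of $A$, we have $xT=\tau x$ for a polynomial automorphism $\tau$ of $\R^n$. Moreover $\tau^k\to0$ pointwise, because $T^{*k}\to0$ on each $A_{w_i}$. Since $x$ is a local diffeomorphism at $o$, the identities $x=\tau^{-k}xT^k$ show that it is \'etale, injective and surjective.
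\end{proof}

\begin{prp}\label{poly}
There is an element $h\in H$ with $h^k\to e$. There is a real algebraic monoid $\sP$, whose underlying variety is an affine space, such that $P=\sP(\R)$ as a locally Nash monoid. Every smooth finite-dimensional representation of $P$ is polynomial.
\end{prp}

\begin{proof}
Let $g_k\in G^0$ tend to $e$. By Lemma \ref{subm}, $g_ke=s_ke$ with $s_k\to1$. Then $s_k^{-1}g_k\in H$ tends to $e$. Now apply Lemma \ref{subm} to $P$ and correct on the right in the same way. We obtain elements $h\in H$ arbitrarily close to $e$ with $eh=e$.

The map $R_e$ is constant on $P$. So for such an $h$ close to $e$, the diffeomorphism $T=R_h$ of $P$ fixes $e$ and is $\frac12$-Lipschitz on a coordinate ball around $e$ containing $h$. Hence $h^k\to e$, and $T^kp=ph^k\to pe=e$ for all $p\in P$. Lemma \ref{contraction} applies, and we put $\sP=\operatorname{Spec}A$.

Each $L_p^*$ commutes with $T^*$, so it preserves $A_w$. If $(f_i)$ is a basis of $A_w$ and $f\in A_w$, then $f(pp')=\sum_ic_i(p)f_i(p')$. The $c_i$ span the same space as the right translates of $f$, and this space is $T^*$-stable. Thus $c_i\in A$, and the multiplication is polynomial. The matrix coefficients of a smooth representation also span a finite-dimensional $T^*$-stable space, so they lie in $A$.

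Finally, for large $j$ the value $f(p)=(L_p^*f)(1)$ is a fixed linear function of the $j$-jet of $L_p^*f\in A_w$ at $e$. As $L_p$ fixes $e$, it is a polynomial in the $j$-jet of $L_p$ at $e$. Hence $f$ is locally Nash.
\end{proof}

The unit group of an irreducible algebraic monoid is an open connected algebraic group \cite[Theorem 1]{Br2}. Let $\sH=\sP^\times$. This group is affine, and $H=\sH(\R)$ is dense in $P$ and has finitely many components. By \eqref{induced}, $G$ is dense in $M$ and has finitely many components.

\section{Classification of simply connected locally Nash monoids}\label{simply}

We keep the notation of Section \ref{idem}, and use two standard facts.
\begin{itemize}
\item[(Z)] Let $\sG_1$, $\sG_2$ be connected real algebraic groups. Given a germ of a Nash local homomorphism $\sG_1(\R)\to\sG_2(\R)$, the Zariski closure of its graph is a connected subgroup of $\sG_1\times\sG_2$, and its projection to $\sG_1$ is an isogeny. Indeed, the closure is irreducible, has dimension $\dim\sG_1$, and is stable under products.
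\item[(R)] A rational function on a smooth real variety which is analytic near a real point is regular there. This follows from the faithful flatness of completion.
\end{itemize}

A model of $G$ is a connected real algebraic group $\sG$ with a Nash local isomorphism from $G$ to $\sG(\R)$. We identify its Lie algebra with $\g_0$. For Nash groups the next lemma is \cite[Theorem A]{HP1}. We include a proof because our group is only locally Nash.

\begin{lem}\label{model}
Every locally Nash group $G$ has a model.
\end{lem}

\begin{proof}
Let $\cN$ and $\cN_2$ be the fraction fields of the rings of Nash germs at the identities of $G$ and $G\times G$. For subfields $E,E'\subseteq\cN$ containing $\R$, let $E\boxtimes E'\subseteq\cN_2$ be the fraction field of $E\otimes_\R E'$. Put $(\mu f)(x,y)=f(xy)$ and
\[
F=\{f\in\cN\mid\mu f\in\cN\boxtimes\cN\}.
\]
This field is stable under all $\xi^L$ and $\xi^R$.

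The derivations $\xi^L_x-\xi^R_y$ preserve $\cN\boxtimes\cN$. They span the tangent spaces to the fibres of the multiplication, so their field of constants in $\cN_2$ is $\mu\cN$. For $f\in\cN$ they kill $\mu f$, hence also the coefficients of its minimal polynomial over $\cN\boxtimes\cN$. These coefficients therefore lie in $\mu F$. Thus $\cN$ is algebraic over $F$.

Let $E\subseteq F$ be generated over $\R$ by a transcendence basis and its images under all $\xi^L$ and $\xi^R$. This finitely generated field is stable under these derivations. For $f\in E$, the Taylor expansion of $f(xy)$ in $y$ thus lies in $E[[y]]$. The fields $\cN$ and $\operatorname{Frac}E[[y]]$ are linearly disjoint over $E$, so
\[
\mu f\in(\cN\boxtimes\cN)\cap\operatorname{Frac}E[[y]]=E\boxtimes\cN.
\]
Symmetrically $\mu f\in\cN\boxtimes E$, and hence $\mu f\in E\boxtimes E$.

We get a dominant associative rational law on a variety with function field $E$. This variety is geometrically integral, as $\R$ is algebraically closed in $\cN$. The general translations are dominant. If $n$ is the degree of a general left translation, then $L_aL_b=L_{ab}$ gives $n^2=n$. The same holds on the right, so the law is a birational group law. By Weil's theorem \cite{We} it is the law of a connected real algebraic group $\sG$ with $\R(\sG)=E$. The inclusion $E\subseteq\cN$ gives a meromorphic, generically \'etale Nash map $\theta$ from a neighbourhood of $1$ to $\sG(\R)$, with $\theta(xy)=\theta(x)\theta(y)$. For general $a$ near $1$, the formula $\theta(x)=\theta(xa)\theta(a)^{-1}$ shows that $\theta$ is a local isomorphism at $1$.
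\end{proof}

Call a model $\sG$ adapted if the inclusion of $\h_0=\operatorname{Lie}H$ in $\g_0$ is the differential of a closed embedding $\sH\to\sG$. The subgroup $H$ need not be normal. The following lemma is a substitute.

\begin{lem}\label{ideal}
Let $\sG$ be a model of $G=M^\times$. Let $\mathsf U$ be the unipotent radical of $\sG_\aff$, with Lie algebra $\mathfrak u_0$. Then $\h_0+\mathfrak u_0$ is an ideal of $\g_0$.
\end{lem}

\begin{proof}
The group $\sG$ is generated by $\sG_\aff$ and its centre \cite{Ro}, so $\mathfrak r=\g_0/\mathfrak u_0$ is reductive. For $y\in Me=G^0e$, let $s(y)$ be the image in $\mathfrak r$ of the Lie algebra of the stabilizer of $y$. Then $s$ is an equivariant submersion from $Me$ onto an orbit $O$ of the adjoint group $\operatorname{Int}(\mathfrak r)$ in a Grassmannian. We must show that $O$ is a point.

All points of $K$ have stabilizer $H$, so $s\circ L_e$ is constant. Take $h$ from Proposition \ref{poly}, and replace it by a power lying in $G^0$. The maps
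\[
y\longmapsto h^ks(y)=s(h^ky)
\]
tend to the constant $s(e)$, locally uniformly with their first derivatives. Hence $h$ has spectral radius less than $1$ on $T_{s(e)}O=\mathfrak r/\mathfrak n$, where $\mathfrak n$ is the normalizer of $s(e)$. So $\mathfrak n$ contains the part of $\mathfrak r$ on which the eigenvalues of $\operatorname{Ad}h$ have modulus at least $1$. This is the parabolic subalgebra defined by the hyperbolic part of $\operatorname{Ad}h$. Therefore $O$ is compact, and $O=s(C)$ for a compact set $C\subseteq Me$. Now $O=h^kO=s(h^kC)$ shrinks to $s(e)$ as $k\to\infty$.
\end{proof}

\begin{lem}\label{adapted}
The group $G=M^\times$ has an adapted model.
\end{lem}

\begin{proof}
Take any model $\sG$. By (Z), there is a connected group $\sH''$ with isogenies to $\sH$ and to a subgroup $\sH'\subseteq\sG$ with Lie algebra $\h_0$. By Lemma \ref{ideal}, $\sL=\mathsf U\sH'$ is normal in $\sG$. Consider homotopy groups of complex points. The quotient $\sL/\sH'$ is an affine space, and $\pi_2(\sG/\sL)=0$ because $\sG/\sL$ is a Lie group. Hence
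\[
\pi_1(\sH'')\subseteq\pi_1(\sH')=\pi_1(\sL)\subseteq\Pi:=\pi_1(\sG).
\]
Let $n$ be the order of the torsion subgroup of the finitely generated abelian group $\Pi/\pi_1(\sH'')$. Then $n\Pi\cap\pi_1(\sH')\subseteq\pi_1(\sH'')$. The finite covering of $\sG$ given by $n\Pi$ is algebraic. It is defined over $\R$, since $n\Pi$ is stable under complex conjugation. Replace $\sG$ by this covering. The new subgroup $\sH'$ admits an isogeny $q:\sH'\to\sH$ inducing the identity on $\h_0$.

We claim that $\ker q$ is central in $\sG$. Let $J^k$ be the space of $k$-jets at $e$ of functions on $M$. The monoid $P$ acts on $J^k$ through left translations, and the action is polynomial by Proposition \ref{poly}. Since $M$ is connected and analytic, the $k$-jet of $\xi^R$ at $e$ determines $\xi$ when $k$ is large. Thus $\g_0$, with the adjoint action, is an $H$-submodule of $\operatorname{Hom}(J^{k+1},J^k)$. It is therefore an algebraic representation of $\sH$. Its pullback by $q$ is the adjoint action of $\sH'$ on $\g_0$, as the differentials agree. So $\ker q$ acts trivially on $\g$, which proves the claim. The model $\sG/\ker q$ is adapted.
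\end{proof}

\begin{prp}\label{exist}
Let $M$ be simply connected, and let $\sG$ be an adapted model. Then $\sM=\sG\times^{\sH}\sP$ is a smooth quasi-projective algebraic monoid with unit group $\sG$. There is a locally Nash covering homomorphism $\phi:M\to\sM(\R)^0$ inducing the identity on $\g_0$.
\end{prp}

\begin{proof}
The variety $\sM$ is smooth, irreducible and affine over $\sG/\sH$, hence quasi-projective. It contains $\sG$ as an open subset and $\sP$ as a fibre. The left action of $\sG$ and the right action of $\sH$ extend from $\sG$ to $\sM$. We note that
\begin{equation}\label{closed}
\text{every nonempty closed $\sG\times\sH$-stable subset of $\sM_\C$ contains $e$.}
\end{equation}
Indeed, it contains a point $p$ of $\sP$, and the closure of $p\sH$ contains $pe=e$.

Let $\widetilde G$ be the universal covering of $G^0$, and let $\theta:\widetilde G\to\sG(\R)^0$ be the covering given by the model. The retract $Me$ of $M$ is simply connected, so the stabilizer $B$ of $e$ in $\widetilde G$ is connected. Hence $\theta|_B$ agrees with $B\to H\subseteq\sG(\R)$. On $M=\widetilde G\times^BP$ we can therefore define a locally Nash map by $\phi[g,p]=[\theta(g),p]$. It lies over the covering of a component of $(\sG/\sH)(\R)$ by $\widetilde G/B$, and it is an isomorphism on fibres. So it is a covering of $\sM(\R)^0$. On $G^0$ it is a homomorphism to $\sG(\R)$.

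It remains to extend the multiplication of $\sG$. View the left invariant vector fields of $\sG$ as rational vector fields on $\sM$. Their pullbacks by $\phi$ agree on $G^0$ with the analytic fields $\xi^L$. As $e\in\overline{G^0}$, they are regular at $e$ by (R). The set where they are not all regular is closed and $\sG\times\sH$-stable. By \eqref{closed} it is empty. The right invariant fields are regular too, since $\sG$ acts on the left.

The subgroup $\sL=\mathsf U\sH$ is connected, affine and normal. Its closure in $\sM$ is $\sN=\sL\times^{\sH}\sP$, which is affine because $\sL/\sH$ is. The fields $\xi^L$ for $\xi\in\operatorname{Lie}\sL$, and $\xi^L-\xi^R$ for $\xi\in\g_0$, are regular on $\sM$ and tangent to $\sN$. So they preserve the subalgebra $\R[\sN]\subseteq\R[\sL]$. Now $\R[\sL]$ is a rational module for the connected groups $\sL\times\sL$ and $\sG$, acting by translations and by conjugation. Hence $\R[\sN]$ is a submodule for both. In particular the comultiplication maps it into
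\[
(\R[\sN]\otimes\R[\sL])\cap(\R[\sL]\otimes\R[\sN])=\R[\sN]\otimes\R[\sN].
\]
Thus $\sN$ is a monoid on which $\sG$ acts by conjugation. On $\sM=\sG\times^{\sL}\sN$, the formula
\[
[g,n][g',n']=[gg',(g'^{-1}ng')n']
\]
defines a morphism extending the group law. It is well defined and associative because it is so on the dense subset $\sG$. The open subgroup $\sG$ is the whole unit group, which is connected. Finally, $\phi$ is multiplicative on $M$ by analytic continuation.
\end{proof}

\begin{prp}\label{unique}
Let $M$ be simply connected. Let $\sM'$ be a smooth connected real algebraic monoid with unit group $\sG'$, and let $\psi:M\to\sM'(\R)$ be a locally Nash homomorphism.
\begin{enumerate}
\item The restriction $\psi|_P$ is given by an algebraic homomorphism $\sP\to\sM'$.
\item If $\psi$ is a covering of $\sM'(\R)^0$, then $\sG'$ is an adapted model and $\sM'=\sG'\times^{\sH}\sP$.
\end{enumerate}
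\end{prp}

\begin{proof}
(1) The Zariski closure $\mathsf S$ of $\psi(P)$ is a geometrically irreducible submonoid. Its unit group lies in the stabilizer of $\psi(e)$ for the left action of $\sG'$. This stabilizer acts faithfully on jets of high order at $\psi(e)$, so it is affine. An irreducible algebraic monoid with affine unit group is affine \cite{Ri}. Thus $\mathsf S$ is a closed submonoid of a real matrix monoid, and Proposition \ref{poly} applies.

(2) The finite kernel of $\sH\to\sG'$ acts faithfully on $\sP_\C$ by left translations and fixes $e$. The map $\psi$ is invariant under this action and is an immersion at $e$. So the kernel acts trivially on $T_e\sP_\C$, and is trivial. Hence $\sG'$ is adapted.

Let $\sM$ and $\phi$ be given by Proposition \ref{exist} for this model. The morphism $\iota:\sM\to\sM'$, $[g,p]\mapsto g\psi(p)$, is the identity on $\sG'$ and satisfies $\iota\phi=\psi$. It is \'etale at $e$, hence everywhere by \eqref{closed}. Being birational, it is an open immersion. The complement $Z$ of its image is closed and $\sG'\times\sG'$-stable, so $\sM'Z\sM'\subseteq Z$. It does not meet $\sM'(\R)^0$.

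Suppose that $Z\neq\emptyset$, and work over $\C$. Since $\sG'/\sG'_\aff$ is complete, $\sM'=\sG'\,\overline{\sG'_\aff}$. So $Z$ meets $\overline{\sG'_\aff}$, which is an affine monoid by \cite{Ri}. Every algebraic semigroup contains an idempotent \cite[Proposition 1]{Br2}. In an irreducible affine monoid, every idempotent is the limit at $0$ of a cocharacter of the unit group (\cite[Corollary 6.10]{Pu}, \cite{Br1}). We obtain a cocharacter $\lambda$ with limit $f\in Z$. After conjugation, it takes values in a maximal torus defined over $\R$. Then $\lambda\cdot\sigma(\lambda)$ is a real cocharacter, and its limit $f\sigma(f)$ lies in $Z\cap\sM'(\R)^0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
An isogeny induces a covering of real identity components, so the functor is defined on $\mathcal C$. It is essentially surjective by Lemma \ref{adapted} and Proposition \ref{exist}.

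In both the algebraic and the locally Nash setting, a homomorphism of connected monoids is determined by its differential at $1$. Isogenies are stable under composition, and under base change followed by passage to the identity component. They therefore admit a calculus of right fractions. Two fractions with the same image under the functor can be brought to a common denominator. Their numerators then have the same differential, so they are equal. Hence the functor is faithful.

Let $f:\widetilde{\sM}_1\to\widetilde{\sM}_2$ be a locally Nash homomorphism, and let $\psi$ be its composite with the map to $\sM_2(\R)$. Put $\sG_i=\sM_i^\times$. By Proposition \ref{unique} for $M=\widetilde{\sM}_1$, we have $\sM_1=\sG_1\times^{\sH}\sP$, and $\psi$ is algebraic on $\sP$. Let $\sG_3\subseteq\sG_1\times\sG_2$ be the group attached to $f$ by (Z). It contains the graph of $\psi|_{\sH}$, so it is an adapted model. Put $\sM_3=\sG_3\times^{\sH}\sP$. The homomorphism $\sM_3\to\sM_1$ is a base change of $\sG_3/\sH\to\sG_1/\sH$, so it is an isogeny. The formula $[(g_1,g_2),p]\mapsto g_2\psi(p)$ defines a homomorphism $\sM_3\to\sM_2$. The resulting fraction has the same differential as $f$, so it induces $f$. Hence the functor is full.
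\end{proof}

\section{Classification of connected locally Nash monoids}\label{connected}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\widetilde M$ be a simply connected locally Nash monoid, and let $e$ be an idempotent with $e\widetilde Me$ a group. For a group $\Delta$ of central units, the retraction $m\mapsto eme$ is $\Delta$-equivariant. So $\Delta$ acts freely and properly discontinuously on $\widetilde M$ if and only if it does so on $e\widetilde Me$, that is, if and only if it is admissible. In this case $\widetilde M/\Delta$ is a locally Nash monoid.

Conversely, let $\widetilde M\to M$ be the universal covering of a connected locally Nash monoid, with the lifted multiplication. Let $\Delta$ be the fibre over $1$. For $\delta\in\Delta$, both $L_\delta$ and $R_\delta$ lift the identity of $M$ and send $1$ to $\delta$. So they are the same deck transformation. Thus $\Delta$ is an admissible group of central units, and $M=\widetilde M/\Delta$. Homomorphisms lift uniquely to universal coverings. The result now follows from Theorem \ref{main1}.
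\end{proof}

If $M$ is commutative, then $e$ is a zero of $P$. We first describe the possible monoids $\sP$. Cocharacters of a torus are identified with their derivatives at $1$.

\begin{lem}\label{degree}
Let $\sH=\mathsf T\times\mathsf V$, where $\mathsf T$ is a real torus and $\mathsf V$ is a vector group with Lie algebra $\fv_0$. Consider the real algebraic monoids $\sP$ with zero and with unit group $\sH$ whose underlying variety is an affine space. They correspond bijectively to the pairs $(\Xi,d)$, where $\Xi$ is a $\sigma$-stable basis of the cocharacter lattice of $\mathsf T_\C$ and $d$ satisfies {\rm(a)} and {\rm(b)}. If $(\chi_\xi)$ is the basis of characters dual to $\Xi$, the correspondence is given by
\begin{equation}\label{rees}
\C[\sP]=\bigoplus_{a\in\N^\Xi}\chi^aF_a,\qquad
F_a=\{f\in\C[\fv]\mid d_\xi(f)\le a(\xi)\text{ for all }\xi\}.
\end{equation}
\end{lem}

\begin{proof}
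Let $\sP$ be given. The complement of the affine open set $\sH_\C$ is a hypersurface. The equations of its components, normalized to be $1$ at the identity, form a basis of the group of invertible functions on $\sH_\C$ with this normalization. This group is the character lattice. Let $\Xi$ be the dual basis, which is $\sigma$-stable.

The action of $\sH$ gives $\C[\sP]=\bigoplus_{a\in\Z^\Xi}\chi^aF_a$ with translation invariant spaces $F_a\subseteq\C[\fv]$. If $F_a\ne0$, differentiation shows that $1\in F_a$, and so $a\in\N^\Xi$. If $F_0\ne\C$, it contains a nonzero linear form. This would be a nonzero homomorphism from a monoid with zero to the additive group, which is impossible.

Thus $\C[\sP]$ is a regular $\N^\Xi$-graded algebra with $\C$ in degree zero. Any minimal system of homogeneous generators is therefore algebraically independent. We may choose one containing the $\chi_\xi$, whose degrees are the unit vectors. Write the other generators as $\chi^{a_j}y_j$, with $a_j\ne0$. Inverting the $\chi_\xi$ shows that the $y_j$ are polynomial coordinates on $\fv$. The space $F_a$ is spanned by the monomials $y^m$ with $\sum m_ja_j\le a$. This gives \eqref{rees} with $d$ as in (a). For $f\neq0$ we have $d_\xi(f)=\min\{a(\xi)\mid f\in F_a\}$. Hence $d$ is determined by $\sP$ and satisfies (b).

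Conversely, \eqref{rees} defines the polynomial algebra $\C[\chi_\xi,\chi^{a_j}y_j]$. By (b) it is stable under $\sH$ and $\sigma$. It is thus a sub-bialgebra of $\C[\sH]$, and defines a real monoid with unit group $\sH$. The grading by $\sum_\xi a(\xi)$ is defined over $\R$. So the real coordinate ring is regular and positively graded, hence polynomial. The vertex is fixed by $\sH$, so it is a zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
First let $M$ be simply connected and commutative. The idempotent $e$ is unique: for a second choice $e'$, the idempotent $ee'$ lies in both groups $eM$ and $e'M$. Identify $\widetilde G$ with $\g_0$, and let $(\g_0,\Lambda_r)$ be its filtered polarizable rational space. Lemma \ref{degree} attaches to $\sP$ the data $\Xi$, $\fv_0$ and $d$, with $\sH(\C)=\h/\Lambda_\Xi$. The inclusion $\h_0\to\g_0$ is a homomorphism of simply connected locally Nash groups. By \cite[Theorem 1.3]{BCH}, this says exactly that $\fv_0\subseteq\Fil^v\g_0$ and $\Lambda_\Xi\subseteq\Lambda_r\cap\Fil^a\g$. The stabilizer $B$ in the proof of Proposition \ref{exist} is $\h_0$. Therefore
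\begin{equation}\label{comm}
M=(\g_0\times P)/\{(-z,\exp z)\mid z\in\h_0\}
\end{equation}
as a locally Nash monoid. It is a group exactly when $P$ is trivial, that is, when $\Xi=\emptyset$.

Conversely, any data $(\g_0,\Lambda_r,\Xi,\fv_0,d)$ as in the definition of $\mathcal E$ give a monoid $\sP$ and a closed locally Nash subgroup $\h_0\subseteq\g_0$. Then \eqref{comm} defines a contractible locally Nash monoid with these data. Its charts are the products of $P$ with local Nash transversals to $\h_0$.

Let $f:M\to M'$ be a locally Nash homomorphism of two such monoids, with differential $\varphi$. The map $p\mapsto f(p)e'$ is a homomorphism from a monoid with zero to the group $e'M'$, so it is trivial. Hence $f(P)\subseteq P'$, and $f|_P$ is algebraic by Proposition \ref{poly}. In view of \eqref{comm}, the homomorphisms $M\to M'$ are thus the morphisms $\varphi$ of filtered polarizable rational spaces whose restriction to $\h_0$ is the differential of an algebraic homomorphism $\sP\to\sP'$. Such a $\varphi$ induces a homomorphism $\sH\to\sH'$ exactly when $\varphi(\fv_0)\subseteq\fv_0'$ and $\varphi(\xi)=\sum n_{\xi\xi'}\xi'$ with integers $n_{\xi\xi'}$. For $u\in\C[\fv']$, the pullback of $\chi'^{a'}u$ is then $\chi^a(u\circ\varphi)$, where $a(\xi)=\sum n_{\xi\xi'}a'(\xi')$. By \eqref{rees}, the homomorphism extends to $\sP\to\sP'$ exactly when \eqref{mor} holds.

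It remains to find the admissible subgroups. We have $H=(\h/\Lambda_\Xi)^\sigma$. If $z\in\g$ and $z-\sigma z\in\Lambda_\Xi$, then $z$ is the sum of $(z+\sigma z)/2\in\g_0$ and a representative $(z-\sigma z)/2$ of an element of $H$. So \eqref{comm} gives
\[
M^\times=(\g/\Lambda_\Xi)^\sigma,\qquad eM=\g_0/\h_0,
\]
and multiplication by $e$ is the natural projection. The admissible subgroups are therefore the groups $\Gamma/\Lambda_\Xi$ with $\Gamma$ as in (c). On units, $f$ is induced by the complexification of $\varphi$. Theorem \ref{main2} completes the proof.
\end{proof}

\section{Nash structures and affineness}\label{nashaffine}

Let $M$ be a connected locally Nash monoid, with $G$, $P$ and $H=\sH(\R)$ as in Section \ref{idem}. All Nash structures below are required to induce the given locally Nash structures.

\begin{prp}\label{nash}
The monoid $M$ is Nash if and only if $G$ has a Nash group structure for which $\sH(\R)\to G$ is a Nash map.
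\end{prp}

\begin{proof}
If $M$ is Nash, then $G$ and $P$ are Nash submanifolds. The coordinates of $\sP$ are polynomials in a jet of $L_p$, by the proof of Proposition \ref{poly}. So $P\to\sP(\R)$ is a Nash diffeomorphism, and the condition follows.

Conversely, choose a semialgebraic set of representatives for $G/H$. After removing a subset of smaller dimension, we obtain a finite disjoint union $W$ of Nash cells such that $W\times H\to G$ is an open Nash embedding. The complement of its image has smaller dimension. Hence finitely many left translates $g_iWH$ cover $G$ \cite[Lemma 2.4]{Pi}. By \eqref{induced}, the maps $g_iW\times\sP(\R)\to M$ form a finite atlas. Its transition maps have the form $(w,p)\mapsto(w'(w),c(w)p)$, where $w'$ and the $H$-valued map $c$ are Nash. So $M$ is a Nash manifold containing $G$ as a dense open Nash submanifold. The graph of the multiplication of $M$ is the closure of that of $G$, hence semialgebraic.
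\end{proof}

\begin{prp}\label{affine}
Write $M=\widetilde{\sM}/\Delta$ and $\sM(\R)^0=\widetilde{\sM}/\Delta_{\sM}$. The following are equivalent.
\begin{enumerate}
\item $M$ is affine.
\item $G^0$ is affine.
\item $\Delta$ and $\Delta_{\sM}$ are commensurable.
\end{enumerate}
\end{prp}

\begin{proof}
Clearly (1) implies (2). A connected affine Nash group is a finite Nash covering of $\sG_1(\R)^0$ for some connected real algebraic group $\sG_1$ (\cite{HP2}, \cite{FS}). Assume (2), and take such a $\sG_1$ for $G^0$. By (Z), the models $\sG_1$ and $\sM^\times$ have a common isogenous covering. So the kernels of the maps from $\widetilde G$ to $G^0$ and to $\sM^\times(\R)^0$ are commensurable. They are the preimages of $\Delta$ and $\Delta_{\sM}$ under $\widetilde G\to\widetilde{\sM}^\times$. The image of this map has finite index, so (3) holds.

Assume (3), and put $M'=\widetilde{\sM}/(\Delta\cap\Delta_{\sM})$. By Propositions \ref{exist} and \ref{unique}, $\sM$ is quasi-projective, so $\sM(\R)^0$ is affine. A finite covering of an affine Nash manifold is an affine Nash manifold (\cite{Sh}, \cite[Section 2]{Sun}). Thus $M'$ is an affine Nash monoid. Now $M$ is the quotient of $M'$ by a free Nash action of a finite group. Embed $M'$ equivariantly in a representation of this group. Generators of the ring of invariant polynomials then embed $M$ as a Nash submanifold of a Euclidean space, and the induced multiplication is Nash.
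\end{proof}

\begin{proof}[Proof of Proposition \ref{criteria}]
Here $G^0=\g_0/\Gamma_0$. By \cite[Propositions 1.5 and 1.6]{BCH}, the two stated conditions say that $G^0$ is Nash and that $G^0$ is affine, respectively. So the second assertion follows from Proposition \ref{affine}, and the first condition is necessary.

Suppose that $\Gamma_0$ spans $\g_0/\g_0^\enca$. We have $G/H=eM=(\g_0/\h_0)/\overline\Gamma$, where $\overline\Gamma$ is the discrete image of $\Gamma$. The image of $\Gamma_0$ has finite index in $\overline\Gamma$, since $\gamma+\sigma\gamma\in\Gamma_0$ for $\gamma\in\Gamma$. Choose a product $\mathsf E$ of some factors of $\sG_a^k\times\sG_m^l$ whose Lie algebra is complementary to $\h_0+\R\Gamma_0$ in $\g_0$. The Nash group $J=\mathsf E(\R)^0\times\sH(\R)$ then embeds in $G$ as a closed locally Nash subgroup with compact quotient.

Cover $G/J$ by finitely many relatively compact semialgebraic open pieces $W_i$ of local Nash transversals. The transition maps and group operations in the charts $W_i\times J$ are determined by the multiplication of $J$ and the relations
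\[
w=w'c,\qquad ww'=w''c,\qquad ww'=c\qquad(w\in W_i,\ w'\in W_j,\ w''\in W_k,\ c\in J).
\]
In each relation $c$ stays in a compact set, so the relation is semialgebraic. Thus $G$ has a Nash group structure in which $J$ is a Nash subgroup, and Proposition \ref{nash} applies.
\end{proof}

\begin{exa}
Unlike an affine Nash group, an affine Nash monoid need not cover any $\sM(\R)^0$ with $\sM$ smooth. Let $z$ generate the kernel of $\widetilde{\mathrm{SL}}_2(\R)\to\mathrm{SL}_2(\R)$, and put
\[
M=\bigl(\widetilde{\mathrm{SL}}_2(\R)\times(\R,\cdot)\bigr)/\langle(z,-1)\rangle.
\]
This monoid is affine by Proposition \ref{affine}. A covering homomorphism $\widetilde M\to\sM(\R)^0$ kills $(z,1)$, because $\mathrm{SL}_2(\C)$ is simply connected. It is injective on $P=(\R,\cdot)$ by Proposition \ref{unique}. So it does not factor through $M$.
\end{exa}

\section{Commutative locally Nash semigroups}\label{semi}

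We show that the classical monoid of fractions is a manifold.

\begin{proof}[Proof of Theorem \ref{main4}]
Assume (2). Since units are dense, $j$ is \'etale at a point $s$ for which $j(s)$ is a unit. From $jL_s=L_{j(s)}j$ we see that $L_s$ is \'etale at $s$. This gives (1).

Assume (1). By Sard's theorem and analyticity, the multiplication is a submersion on a dense open set. The same then holds for the triple product. Let $r$ be the largest rank of the maps $d(L_x)_y$. At a general point $(x_1,x_2,x_3)$, the image $V_i$ of the $i$-th partial derivative of $x_1x_2x_3$ has dimension $r$. Both $V_1$ and $V_2$ lie in the image of $d(L_{x_3})_{x_1x_2}$, so they are equal. By symmetry $V_1=V_2=V_3$, and hence $r=\dim S$.

Let $U$ be the set of $u\in S$ for which $L_u$ is \'etale on a dense open set. It is a nonempty open subsemigroup. For $u\in U$, the set $uS$ has interior points. By analytic continuation,
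\begin{equation}\label{cancel}
us=us'\quad\Longrightarrow\quad xs=xs'\ \text{ for all }x\in S.
\end{equation}

Let $\nu(x,y)$ be the order of vanishing at $y$ of the Jacobian of $L_x$, and put $\nu(y)=\min_x\nu(x,y)<\infty$. For fixed $y$, the minimum is attained on a dense open set of $x$. So for $u\in U$ there is an $x$ with $\nu(xu,y)=\nu(y)$. The chain rule for $L_{xu}=L_xL_u$ gives $\nu(u,y)=\nu(y)$ and $\nu(x,uy)=0$. Consequently all $L_u$, $u\in U$, have the same \'etale locus $S'$, and $US\subseteq S'$.

Let $M=U^{-1}S$ be the monoid of fractions, and put $j(s)=us/u$. Fix $u_0\in U$, and let $W=u_0S'$. This is an open subset of $S'$ containing $u_0^2S$, so it is a subsemigroup. For $u\in U$, the map $L_u:W\to W$ is \'etale, and it is injective by \eqref{cancel}. The maps $w\mapsto w/u$ therefore exhibit $M$ as a directed union of copies of $W$ along open locally Nash embeddings. So $M$ is a Hausdorff locally Nash manifold, and its multiplication is locally Nash. It is connected, being the directed union of the connected sets $S/u$. It is second countable, since $M=j(S)j(U)^{-1}$ is a countable union of compact sets.

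The formula $j(s)=u_0^2s/u_0^2$ shows that $j$ is locally Nash, has \'etale locus $S'$, and is an open embedding on $W$. If some translation is an open embedding, then $S'=S$, and $j$ is injective by \eqref{cancel}.
\end{proof}

\begin{exa}\label{positive}
Let $S$ be the semigroup of $2\times2$ matrices with positive entries, modulo positive scalars. It is a contractible Nash semigroup, and translations by invertible matrices are open embeddings. Suppose that $j:S\to M$ is a multiplicative locally Nash map to a connected locally Nash monoid, \'etale at some point.

Choose an invertible matrix $s\in S$ such that $j$ is \'etale at $s$ and $j(s)$ is a unit. For $x$ near $1$ in $\mathrm{PGL}_2(\R)$, put $\theta(x)=j(xs)j(s)^{-1}$. Then $j(s'x)=j(s')\theta(x)$ for $s'$ near $s$. Hence $\theta$ is a local isomorphism of groups, and $\g_0\cong\mathfrak{sl}_2(\R)$. By Lemma \ref{ideal}, $\h_0$ is an ideal, so $\sH$ has no nontrivial character. The determinant of $d(L_p)_e$ on $T_eP$ is thus identically $1$ on $H$, and hence on $P$. As $d(L_e)_e$ is idempotent, it is the identity. So $eP=P$, which forces $e=1$, and $M$ is a group. But the class $f$ of the matrix with all entries $1$ satisfies $fxf=f$ for all $x\in S$. Hence $j$ is constant, a contradiction.
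\end{exa}

\section{Examples in dimensions one and two}

We list the connected commutative locally Nash monoids of dimension at most two which are not groups. By Theorem \ref{main3}, they have $\Xi\ne\emptyset$. In dimension one, $\h=\g$ and $\Gamma=\Lambda_\Xi$. So the list of \cite{MS} acquires exactly one new member, namely $(\R,\cdot)$.

In dimension two there are three cases.
\begin{itemize}
\item $|\Xi|=2$. The monoid is $(\R,\cdot)^2$ if $\sigma$ fixes both elements of $\Xi$, and $(\C,\cdot)$ if it exchanges them.
\item $|\Xi|=1$ and $\dim\fv_0=1$. Then $d_\xi=b\deg$ for an integer $b\ge1$. The monoid is $\R^2$ with the multiplication
\[
(x,y)(x',y')=(xx',\,x^by'+x'^by).
\]
\item $|\Xi|=1$ and $\fv_0=0$. An adapted model is an extension of a one-dimensional group $\mathsf A$ by $\sG_m$, and $\sM$ is the associated line bundle over $\mathsf A$. The extension splits up to isogeny unless $\mathsf A$ is an elliptic curve and the bundle has infinite order in $\operatorname{Pic}^0(\mathsf A)$. When it splits, $\widetilde{\sM}$ is the product of $(\R,\cdot)$ and a simply connected one-dimensional group.
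\end{itemize}
In the first two cases $\Gamma=\Lambda_\Xi$, and the complexified monoids are the commutative monoids with zero on the plane found in \cite[Proposition 2]{ABZ}. In the third case $\Gamma/\Lambda_\Xi$ is trivial or infinite cyclic. If it is infinite cyclic, the monoid is a cylinder when $\Gamma=\Gamma_0+\Lambda_\Xi$, and a M\"obius band otherwise.

\begin{thebibliography}{BVO2}

\bibitem[AAZ]{AAZ} I. Arzhantsev, R. Avdeev and Yu. Zaitseva, \emph{Algebraic monoid structures on the affine 3-space}, arXiv:2412.09559.

\bibitem[ABZ]{ABZ} I. Arzhantsev, S. Bragin and Yu. Zaitseva, \emph{Commutative algebraic monoid structures on affine spaces}, arXiv:1809.05291.

\bibitem[BCH]{BCH} Y. Bao, Y. Chen and W. Hu, \emph{Classification of connected commutative locally Nash groups}, arXiv:2012.07090.

\bibitem[BVO1]{BVO1} E. Baro, J. de Vicente and M. Otero, \emph{Locally $\C$-Nash groups}, arXiv:1707.08171.

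\bibitem[BVO2]{BVO2} E. Baro, J. de Vicente and M. Otero, \emph{Two-dimensional simply connected abelian locally Nash groups}, preprint.

\bibitem[Br1]{Br1} M. Brion, \emph{Local structure of algebraic monoids}, Mosc. Math. J. 8 (2008), 647--666.

\bibitem[Br2]{Br2} M. Brion, \emph{On algebraic semigroups and monoids}, Fields Inst. Commun. 71 (2014), 1--54; arXiv:1208.0675.

\bibitem[BR]{BR} M. Brion and A. Rittatore, \emph{The structure of normal algebraic monoids}, Semigroup Forum 74 (2007), 410--422.

\bibitem[FS]{FS} Y. Fang and B. Sun, \emph{Chevalley's theorem for affine Nash groups}, J. Lie Theory 26 (2016), 359--369.

\bibitem[GR]{GR} J. Grabowski and M. Rotkiewicz, \emph{Graded bundles and homogeneity structures}, J. Geom. Phys. 62 (2012), 21--36.

\bibitem[HT]{HT} B. Hassett and Yu. Tschinkel, \emph{Geometry of equivariant compactifications of $\mathbb G_a^n$}, Internat. Math. Res. Notices (1999), 1211--1230.

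\bibitem[HP1]{HP1} E. Hrushovski and A. Pillay, \emph{Groups definable in local fields and pseudo-finite fields}, Israel J. Math. 85 (1994), 203--262.

\bibitem[HP2]{HP2} E. Hrushovski and A. Pillay, \emph{Affine Nash groups over real closed fields}, Confluentes Math. 3 (2011), 577--585.

\bibitem[MS]{MS} J. Madden and C. Stanton, \emph{One-dimensional Nash groups}, Pacific J. Math. 154 (1992), 331--344.

\bibitem[Pi]{Pi} A. Pillay, \emph{On groups and fields definable in o-minimal structures}, J. Pure Appl. Algebra 53 (1988), 239--255.

\bibitem[Pu]{Pu} M. Putcha, \emph{Linear Algebraic Monoids}, London Math. Soc. Lecture Note Ser. 133, Cambridge University Press, 1988.

\bibitem[Ri]{Ri} A. Rittatore, \emph{Algebraic monoids with affine unit group are affine}, Transform. Groups 12 (2007), 601--605.

\bibitem[Ro]{Ro} M. Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J. Math. 78 (1956), 401--443.

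\bibitem[SG]{SG} A. Semenov and P. Gvozdevsky, \emph{Twisted forms of commutative monoid structures on affine spaces}, arXiv:2109.10845.

\bibitem[Sh]{Sh} M. Shiota, \emph{Nash Manifolds}, Lecture Notes in Math. 1269, Springer, 1987.

\bibitem[St]{St} S. Sternberg, \emph{Local contractions and a theorem of Poincar\'e}, Amer. J. Math. 79 (1957), 809--824.

\bibitem[Sun]{Sun} B. Sun, \emph{Almost linear Nash groups}, Chin. Ann. Math. Ser. B 36 (2015), 355--400.

\bibitem[We]{We} A. Weil, \emph{On algebraic groups of transformations}, Amer. J. Math. 77 (1955), 355--391.

\end{thebibliography}

\end{document}
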